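\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{con}{Condition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sP}{\mathscr{P}_{z,z'}}
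\newcommand{\sV}{\mathscr{V}}

\title{Short proofs of balanced rigidity and balanced Palm equivalence for $J$-Hermitian determinantal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bufetov and Qiu proved balanced rigidity and balanced Palm equivalence for the Whittaker point processes and for general classes of determinantal processes with $J$-Hermitian kernels. We give short proofs of both theorems in their full generality. Palm equivalence follows from the Cauchy determinant formula and dominated convergence. The Radon--Nikodym derivative is an absolutely convergent product with an explicit normalizing constant, so no regularization is needed. Rigidity follows from a uniform variance bound, which for the Whittaker kernel expresses the fact that a commutator has finite rank. The proofs also remove the restrictions on the Whittaker parameters from both theorems.

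\medskip\noindent\textbf{Keywords.} Determinantal point process; Whittaker kernel; $L$-process; Palm measure; rigidity; Cauchy determinant.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Palm measures and the Cauchy determinant}

Give a particle at $x\in\R^*=\R\setminus\{0\}$ the charge $\sgn(x)$. Bufetov and Qiu \cite{BQ} discovered two properties of the Whittaker processes of Borodin and Olshanski, and of more general $J$-Hermitian determinantal processes. The total charge in a region is a function of the particles outside it (\emph{balanced rigidity}). The reduced Palm measure at a tuple of total charge zero is equivalent to the process itself (\emph{balanced Palm equivalence}).

Their proof of the second property identifies the Palm kernels by a computation with ranges of projections. It then develops regularized multiplicative functionals, using an extension of the Fredholm determinant. We avoid both steps. For a finite system the theorem is just the Cauchy determinant formula. The passage to the infinite system rests on one observation: boundedness of the $L$-operator forces $\E\sum_{x\in X}|x|<\infty$, uniformly along the approximation.

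We use the following notation. A configuration $X$ is a locally finite subset of the phase space, which is $\R^*$ or $\R$. We put
\[
\Psi[h](X)=\prod_{x\in X}h(x),\qquad T[g](X)=\sum_{x\in X}\sgn(x)g(x).
\]
For a kernel $K$ and a tuple $\fx=(x_1,\dots,x_m)$, let $K[\fx]=\det(K(x_i,x_k))_{i,k=1}^m$, with $K[\varnothing]=1$. The process with correlation functions $K[\fx]$ is denoted by $\PP_K$, and its reduced Palm measures by $\PP_K^{\fp}$. A tuple is \emph{balanced} if it has as many positive as negative entries. For a balanced tuple $\fp=(p_1^+,\dots,p_n^+;p_1^-,\dots,p_n^-)\in\R_+^n\times\R_-^n$, set
\begin{equation}\label{fp}
f_\fp(x)=\prod_{i=1}^n\Big(\frac{1-x/p_i^+}{1-x/p_i^-}\Big)^{\sgn(x)},\qquad x\in\R^*.
\end{equation}

\subsection{Main results for Whittaker kernels}

Call $(z,z')$ \emph{admissible} if $z'=\bar z\notin\Z$, or if $z,z'\in(m,m+1)$ for some $m\in\Z$. Put $a=(z+z')/2$, $b=(z-z')/2$ and $\sigma=\sqrt{\sin\pi z\,\sin\pi z'}>0$. With $W_{\kappa,b}$ the Whittaker function, define for $x\in\R_\pm$
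\[
u(x)=|x|^{-1/2}W_{\pm a+\frac12,\,b}(|x|),\qquad v(x)=|x|^{-1/2}W_{\pm a-\frac12,\,b}(|x|).
\]
The Whittaker process is $\sP=\PP_\cK$, where $\cK$ is the real continuous kernel \cite{BO}
\begin{equation}\label{whit}
\cK(x,y)=
\begin{cases}
\dfrac1{\Gamma(\pm z)\Gamma(\pm z')}\,\dfrac{u(x)v(y)-v(x)u(y)}{|x|-|y|}, & x,y\in\R_\pm,\\[3ex]
\dfrac\sigma\pi\,\dfrac{u(x)u(y)+zz'\,v(x)v(y)}{x-y}, & xy<0.
\end{cases}
\end{equation}

\begin{thmA}
Let $(z,z')$ be admissible, and let $B\subset\R^*$ be a Borel set at positive distance from $0$. Then the charge
\[
T[\chi_B](X)=\#(X\cap B\cap\R_+)-\#(X\cap B\cap\R_-)
\]
coincides $\sP$-almost surely with a measurable function of $X\setminus B$.
\end{thmA}

\begin{cor}\label{corW}
If $n\ne k$, then $\sP^\fp$ and $\sP$ are mutually singular for Lebesgue-almost every $\fp\in\R_+^n\times\R_-^k$.
\end{cor}

To state the second theorem we need an elementary kernel:
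\begin{equation}\label{whitL}
\cL(x,y)=\chi_{\{xy<0\}}\frac{\cA(x)\cA(y)}{x-y},\qquad
\cA(x)=\sqrt{\sigma/\pi}\;|x|^{a\sgn(x)}e^{-|x|/2}.
\end{equation}

\begin{thmB}
Let $(z,z')$ be admissible, and let $\fp$ be a balanced tuple of distinct points. Then $\cK[\fp]>0$, and $\sP$-almost surely the product $\Psi[f_\fp^2]$ converges absolutely to a positive number. The measures $\sP^\fp$ and $\sP$ are equivalent, and
\[
\frac{d\sP^\fp}{d\sP}(X)=\frac{\cL[\fp]}{\cK[\fp]}\prod_{x\in X}f_\fp(x)^2 .
\]
\end{thmB}

In \cite{BQ}, Theorem A is proved for $z'=\bar z\notin\R$, and Theorem B for $|z+z'|<1$.

\begin{rem}\label{reg}
The density is written in \cite{BQ} as $e^{\overline S_\fp}/\E e^{\overline S_\fp}$, where\footnote{This is the functional used in the proofs in \cite[\S4]{BQ}. In the introduction of the arXiv version of that paper, the sum over the negative particles is printed with the opposite sign.}
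\[
\overline S_\fp(X)=\lim_{\delta\to0^+}\Big(\sum_{x\in X,\,|x|>\delta}\log f_\fp(x)^2-\E\sum_{x\in X,\,|x|>\delta}\log f_\fp(x)^2\Big).
\]
In Theorem B, and in Theorem \ref{genB} below, the first correlation function $K(x,x)$ is continuous, and we shall see that $\int|x|K(x,x)\,dx<\infty$. The function $\log f_\fp^2$ is $O(|x|)$ apart from logarithmic singularities at the points of $\fp$. Hence $\int|\log f_\fp^2|\,K(x,x)\,dx<\infty$. So the limit exists almost surely and $e^{\overline S_\fp}$ is a constant multiple of $\Psi[f_\fp^2]$. Our statements therefore contain those of \cite{BQ}, including the integrability of $e^{\overline S_\fp}$.
\end{rem}

\subsection{Main results for general \texorpdfstring{$J$}{J}-Hermitian kernels}

Let $P_\pm$ be the projections of $L^2(\R)$ onto $L^2(\R_\pm)$, and let $J=P_+-P_-$. A kernel is \emph{$J$-Hermitian} if $K(y,x)=\sgn(xy)\overline{K(x,y)}$. The kernel $\cK$ is an example.

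\subsubsection{The general form of Theorem A}

Here the phase space is $\R$, and the hypotheses are those of \cite{BQ}.

\begin{con}\label{c1}
The kernel $K$ is $J$-Hermitian and defines a bounded operator. The blocks $P_\pm KP_\pm$ are non-negative and locally of trace class, and the other two blocks are locally Hilbert--Schmidt. The operator $\widehat K=JK+P_-$ is an orthogonal projection.
\end{con}

Under this condition $\PP_K$ exists \cite{Ly}. As usual, the diagonal values are chosen so that $\int_\Delta K(x,x)\,dx=\operatorname{tr}\chi_\Delta K\chi_\Delta$ for bounded $\Delta\subset\R_\pm$.

\begin{con}\label{c2}
The function $K(x,x)$ is locally integrable on $\R$. There are $M>0$ and a non-negative $\Phi\in L^1(\R)$, with $\int_{|t|\ge s}\Phi(t)\,dt=O(1/s)$ as $s\to\infty$, such that $|K(x,y)|^2\le\Phi(x-y)$ whenever $|x|,|y|\ge M$.
\end{con}

\begin{thm}\label{genA}
Assume Conditions \ref{c1} and \ref{c2}. For each bounded Borel set $B\subset\R$, the charge $T[\chi_B](X)$ coincides $\PP_K$-almost surely with a measurable function of $X\setminus B$.
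\end{thm}

\begin{cor}\label{corK}
Under the same conditions, if $n\ne k$, then $\PP_K^\fp$ and $\PP_K$ are mutually singular for almost every $\fp\in\R_+^n\times\R_-^k$ with $K[\fp]>0$.
\end{cor}

\subsubsection{The general form of Theorem B}

Here the phase space is $\R^*$.

\begin{con}\label{c3}
The function $A\in L^2(\R^*)$ is real and continuous on $\R^*$, and the kernel
\[
L(x,y)=\chi_{\{xy<0\}}\frac{A(x)A(y)}{x-y}
\]
defines a bounded operator on $L^2(\R^*)$.
\end{con}

In \cite{BQ} the function $A$ is also required to be $C^1$ and of full support. Since $L^*=-L$, the operator $1+L$ is invertible and $\|(1+L)^{-1}\|\le1$. The operator $K=L(1+L)^{-1}$ has a continuous kernel and defines a process $\mu_L=\PP_K$, called an \emph{$L$-process}. Both facts are checked in \S\ref{secB}.

\begin{thm}\label{genB}
Assume Condition \ref{c3}, and let $\fp$ be a balanced tuple of distinct points at which $A$ does not vanish. Then $K[\fp]>0$, and $\mu_L$-almost surely the product $\Psi[f_\fp^2]$ converges absolutely to a positive number. The measures $\mu_L^\fp$ and $\mu_L$ are equivalent, and
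\[
\mu_L^\fp=\frac{L[\fp]}{K[\fp]}\,\Psi[f_\fp^2]\cdot\mu_L=\mu_{f_\fp Lf_\fp}.
\]
\end{thm}

If $A$ vanishes at a point of $\fp$, then $K[\fp]=0$ by \eqref{Kform} below, and there is no Palm measure to consider.

\subsection{Olshanski's problem and earlier work}

Olshanski \cite{OQ} asked how to tell from their kernels whether two determinantal measures are equivalent, and how to find the density. The theorems of \cite{BQ} answer this for the Palm measures above, and we know of no other proof of them. Our argument draws on the following sources.

\begin{itemize}
\item \textbf{Approximation by finite systems.} Densities were obtained in this way by Olshanski \cite{OQ} for the Gamma kernel, and by Osada and Shirai \cite{OS} for the Ginibre process. The alternative method of regularized functionals, which \cite{BQ} follows, is due to Bufetov \cite{Bu}.

\item \textbf{$L$-kernels and Cauchy determinants.} The relation $K=L(1+L)^{-1}$ for finite systems goes back to Macchi \cite{Ma}. Our derivation of it, and the appearance of squared Cauchy determinants as weights, follow \cite[Props.~2.1 and 3.1]{BO}. Olshanski \cite{PV} found the kernel \eqref{whitL} and suggested that the formula for finite systems should have consequences for the infinite one.

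\item \textbf{Convergent products.} For the Whittaker process, $\sum|x|<\infty$ is known from its construction on the Thoma simplex \cite{BO}. The product $\Psi[f_\fp]$ equals $\prod_iH(p_i^-)/H(p_i^+)$, where $H$ is the random function studied by Borodin, Olshanski and Strahov \cite{BOS}. We derive the convergence from Condition \ref{c3} alone. Analytic continuation in the parameters is also a familiar device for $z$-measures \cite{BO2}.

\item \textbf{Rigidity.} The method of linear statistics with small variance is due to Ghosh and Peres \cite{GP}, and the signed statistics $T[g]$ come from \cite{BQ}. Ghosh and Peres pass from bounded to small variance by averaging over scales, and our use of Mazur's lemma is a soft form of that step. Breuer and Duits \cite{BD} combined resolvent test functions with the Christoffel--Darboux formula to bound variances in orthogonal polynomial ensembles. The commutator in \S\ref{secA} is in the same spirit.
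\end{itemize}

\subsection{Plan of the paper and of the proofs}

Section \ref{pre} recalls Palm measures and Fredholm series. Section \ref{rig} shows that bounded variance implies rigidity, and verifies the bound in the two cases. Section \ref{secB} is independent of Section \ref{rig}. There Palm equivalence is expressed as one identity between Fredholm series, which is checked for finite systems and passed to the limit. The Appendix contains the routine estimates on Whittaker functions. For $|z+z'|<1$, Theorem B does not use them.

\section{Preliminaries}\label{pre}

\subsection{Palm measures}

For almost every $\fp$ with $K[\fp]>0$, the measure $\PP_K^\fp$ is defined by Campbell's formula
\begin{equation}\label{camp}
\E\sum_{\fp\subset X}F(\fp,X\setminus\fp)=\int K[\fp]\;\E^\fp F(\fp,\cdot)\,d\fp,\qquad F\ge0.
\end{equation}
The sum runs over ordered tuples of distinct particles of a fixed length.

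\subsection{Fredholm series}

We call a kernel $K$ on $\R^*$ \emph{dominated} if there is a continuous function $\omega\ge0$ on $\R^*$ with
\[
|K(x,y)|\le\omega(x)\omega(y),\qquad\int|x|\,\omega(x)^2\,dx<\infty.
\]
A \emph{test function} is a real Borel function with $|\varphi(x)|\le C\min(1,|x|)$. By \eqref{fp}, if $\varphi$ is a test function then so is $(1+\varphi)f_\fp^2-1$, with a constant that is locally uniform in $\fp$. Define
\[
D_K(\fp;\varphi)=\sum_{m\ge0}\frac1{m!}\int K[\fp,\fx]\,\varphi(x_1)\cdots\varphi(x_m)\,d\fx,\qquad D_K(\varphi)=D_K(\varnothing;\varphi).
\]

\begin{lem}\label{series}
Let $K$ be dominated and let $\varphi$ be a test function.
\begin{itemize}
\item[(a)] The series converges absolutely. It is continuous under pointwise convergence of $K$ and $\varphi$, provided $\omega$ and $C$ stay fixed. It is continuous in $\fp$ if $K$ is continuous. It is holomorphic in parameters if $K$ is, provided $\omega$ can be chosen locally uniformly.
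\item[(b)] If $\PP_K$ exists, then $\Psi[1+\varphi]$ converges absolutely almost surely and is integrable, with $\E\Psi[1+\varphi]=D_K(\varphi)$. Moreover, for almost every $\fp$,
\begin{equation}\label{palm}
K[\fp]\;\E^\fp\Psi[1+\varphi]=D_K(\fp;\varphi).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Hadamard's inequality gives $|K[\fx]|\le m^{m/2}\prod_i\omega(x_i)^2$. So for $\fp$ of length $k$ the series is majorized by
\[
\prod_{i=1}^k\omega(p_i)^2\sum_{m\ge0}\frac{(m+k)^{(m+k)/2}}{m!}\Big(C\int|x|\,\omega(x)^2dx\Big)^m<\infty,
\]
and (a) follows by dominated convergence. For (b), note that $\E\sum_{x\in X}|x|=\int|x|K(x,x)\,dx<\infty$. Expand $\prod(1+\varphi(x))$ as a sum over finite subsets, insert it into \eqref{camp}, and use the definition of correlation functions. The same majorant justifies integrating term by term.
\end{proof}

Countably many of the expectations $\E\Psi[1+\varphi]$ determine a point process. When $K$ is continuous and $K[\fp]>0$, we therefore fix the version of $\PP_K^\fp$ by requiring \eqref{palm} for all test functions. Its correlation functions are $K[\fp,\fx]/K[\fp]$, so this is the Shirai--Takahashi version \cite{ST} used in \cite{BQ}.

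We also need Fredholm's classical product formula. Let $S,S'$ be Borel kernels bounded by $\eta(x)\eta(y)$ with $\eta\in L^2$, and write $\det(1+S)=\sum_m\frac1{m!}\int S[\fx]\,d\fx$. Then
\begin{equation}\label{fred}
\det(1+S)\det(1+S')=\det(1+S+S'+SS').
\end{equation}
This is proved in \cite[\S3.4]{AGZ} for bounded kernels and a finite measure. The case stated follows on dividing the kernels by $\eta(x)\eta(y)$ and using the measure $\eta^2dx$.

\subsection{Whittaker kernels}

\begin{thm}[Olshanski {\cite[Prop.~2.2, Thm.~2.4]{PV}}]\label{olsh}
If $(z,z')$ is admissible and $|z+z'|<1$, then $\cL$ is a bounded operator and $\cK=\cL(1+\cL)^{-1}$.
\end{thm}

This theorem is also the starting point in \cite{BQ}. The block $P_+\cL P_-$ is the transpose of the kernel (2.15) of \cite{PV}.

To reach the remaining parameters we use analytic continuation. The convex domain $\Omega=\{(z,z')\in\C^2:|\re(z-z')|<1\}$ contains all admissible pairs. A holomorphic function on $\Omega$ vanishes identically if it vanishes on the real square $(0,\frac12)^2$, where Theorem \ref{olsh} applies. To remove the square root $\sigma$, put
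\[
\widetilde\cK(x,y)=\frac{c(x)}{c(y)}\,\cK(x,y),\qquad c=\chi_{\R_+}+\frac\sigma\pi\chi_{\R_-}.
\]
Then $\widetilde\cK[\fx]=\cK[\fx]$. The next lemma is proved in the Appendix.

\begin{lem}\label{wlem}
\begin{itemize}
\item[(a)] The kernel $\widetilde\cK$ extends holomorphically to $(z,z')\in\Omega$ and is dominated, locally uniformly in the parameters. Also $u,v\in L^2(\R^*)$.
\item[(b)] For admissible parameters, $\|\cK\|\le1$ and $\cK(x,x)=\int\cK(x,y)^2\,dy$.
\end{itemize}
\end{lem}

\section{Balanced rigidity}\label{rig}

\subsection{Bounded variance is sufficient}

Put
\[
\sV(g)=\frac12\iint|g(x)-g(y)|^2\,|K(x,y)|^2\,dx\,dy.
\]

\begin{lem}\label{crit}
Let $K$ be a $J$-Hermitian correlation kernel such that
\begin{equation}\label{sum}
K(x,x)=\int|K(x,y)|^2\,dy\quad\text{for almost every }x.
\end{equation}
Suppose that Borel functions $0\le g_j\le1$ tend to $1$ pointwise, that $\int g_j(x)K(x,x)\,dx<\infty$ for each $j$, and that $\sup_j\sV(g_j)<\infty$. If $\int_BK(x,x)\,dx<\infty$, then $T[\chi_B](X)$ coincides almost surely with a measurable function of $X\setminus B$.
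\end{lem}

\begin{proof}
Let $0\le g\le1$ and $\int g(x)K(x,x)\,dx<\infty$. Since $\sgn(xy)K(x,y)K(y,x)=|K(x,y)|^2$, the first two correlation functions and \eqref{sum} give
\[
\Var T[g]=\int g(x)^2K(x,x)\,dx-\iint g(x)g(y)|K(x,y)|^2\,dx\,dy=\sV(g).
\]
The functions $(g_j(x)-g_j(y))K(x,y)$ are bounded in $L^2(\R^2)$ and tend to $0$ pointwise, so they tend to $0$ weakly. By Mazur's lemma there are finite convex combinations $h_j$ of $g_j,g_{j+1},\dots$ with $\sV(h_j)\to0$. Along a subsequence, $T[h_j]-\E T[h_j]\to0$ almost surely. The set $X\cap B$ is almost surely finite and $h_j\to1$ pointwise. Hence, along that subsequence,
\[
T[\chi_B](X)=\lim_j T[h_j](X\cap B)=\lim_j\big(\E T[h_j]-T[h_j](X\setminus B)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{genA}]
The operator $1-2K=J(1-2\widehat K)$ is unitary, so $2KK^*=K+K^*$. Compressing this identity to bounded subsets of $\R_\pm$ and taking traces gives \eqref{sum}.

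Let $g_j(x)=\max(1-|x|/j,0)$. Then $\|g_j'\|_2^2=2/j$ and $\|g_j\|_2^2\le j$, so
\[
\|g_j(\cdot+t)-g_j\|_2^2\le\frac2j\min(t^2,j^2).
\]
By \eqref{sum}, the region where $|x|<M$ or $|y|<M$ contributes at most $\int_{-M}^MK(x,x)\,dx$ to $\sV(g_j)$. The rest contributes at most
\[
\frac1j\int\min(t^2,j^2)\,\Phi(t)\,dt=\frac2j\int_0^j\Big(s\int_{|t|\ge s}\Phi(t)\,dt\Big)ds,
\]
which is bounded in $j$ by Condition \ref{c2}. Lemma \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corK}]
Let $B=[-j,j]$. By Theorem \ref{genA} there is a measurable $N$ such that the event $G=\{X:T[\chi_B](X)=N(X\setminus B)\}$ has probability one. By \eqref{camp}, for almost every $\fp$ with $K[\fp]>0$ we have $X\cup\fp\in G$ for $\PP_K^\fp$-almost every $X$. If $\fp\subset B$, this says that $T[\chi_B](X)+n-k=N(X\setminus B)$. Thus $\PP_K^\fp(G)=0$. Now let $j$ run through the positive integers.
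\end{proof}

\subsection{Proof of Theorem A}\label{secA}

Let $\gamma_j(x)=x/(x+i/j)$, so that $|\gamma_j|\le1$. The commutator $[\gamma_j,\cK]$ has kernel
\[
(\gamma_j(x)-\gamma_j(y))\,\cK(x,y)=\frac ij\cdot\frac{(x-y)\,\cK(x,y)}{(x+i/j)(y+i/j)}.
\]
By \eqref{whit}, its range lies in the span of the four functions $u\chi_{\R_\pm}/(x+i/j)$ and $v\chi_{\R_\pm}/(x+i/j)$. Its operator norm is at most $2\|\cK\|\le2$. So the square of its Hilbert--Schmidt norm is at most $16$, and the functions
\[
g_j(x)=\re\gamma_j(x)=\frac{x^2}{x^2+j^{-2}}
\]
satisfy $\sV(g_j)\le8$. They tend to $1$ on $\R^*$. Both $g_j$ and $\chi_B$ are $O(|x|)$, so they are integrable against $\cK(x,x)$ by Lemma \ref{wlem}(a). Lemma \ref{wlem}(b) gives \eqref{sum}, and Lemma \ref{crit} applies.\qed

\section{Balanced Palm equivalence}\label{secB}

The goal of this section is the identity
\begin{equation}\label{star}
D_K(\fp;\varphi)=L[\fp]\;D_K\big((1+\varphi)f_\fp^2-1\big),
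\end{equation}
for balanced tuples $\fp$ of distinct points and all test functions $\varphi$. Until \S\ref{pfB} we assume Condition \ref{c3}.

\subsection{Domination of the kernels}

Let $\chi_j$ be the indicator of $\{|x|\ge1/j\}$. Put $L_j=\chi_jL\chi_j$ and $K_j=L_j(1+L_j)^{-1}$.

\begin{lem}\label{dom}
The kernel of $K$ is continuous. The kernels $K$, $K_j$ and $L_j$ are dominated by one function $\omega$, and $K_j\to K$ pointwise.
\end{lem}

\begin{proof}
Let $\ell_x=L(x,\cdot)$. Since $|L(x,y)|\le|A(x)A(y)|/|x|$, the map $x\mapsto\ell_x$ is continuous from $\R^*$ to $L^2$. From $K=L-L(1+L)^{-1}L$ and $L(\cdot,y)=-\ell_y$ we obtain the continuous kernel
\begin{equation}\label{Kform}
K(x,y)=L(x,y)+\big\langle\ell_x,(1+L)^{-1}\ell_y\big\rangle.
\end{equation}
Also $|L(x,y)|\le|A(x)A(y)|/\sqrt{|xy|}$. By the Cauchy--Schwarz inequality,
\[
|K(x,y)|\le\omega(x)\omega(y),\qquad\text{where }\ \omega(x)^2=\frac{A(x)^2}{|x|}+\|\ell_x\|^2.
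\]
The key estimate uses $|x|+|y|=x-y$ for $x>0>y$:
\[
\int|x|\,\|\ell_x\|^2dx=\iint_{x>0>y}\frac{A(x)^2A(y)^2}{x-y}\,dx\,dy=\langle LP_-A,P_+A\rangle\le\|L\|\,\|A\|^2.
\]
Hence $\int|x|\,\omega(x)^2dx\le(1+\|L\|)\|A\|^2<\infty$.

The kernel $K_j$ is given by \eqref{Kform} with $A$ replaced by $\chi_jA$, and this replacement can only decrease $\omega$. Finally, $L_j(x,\cdot)\to\ell_x$ in $L^2$, and
\[
(1+L_j)^{-1}-(1+L)^{-1}=(1+L_j)^{-1}(L-L_j)(1+L)^{-1}\longrightarrow0
\]
strongly. Thus $K_j(x,y)\to K(x,y)$.
\end{proof}

\subsection{Palm measures of finite \texorpdfstring{$L$}{L}-processes}

Let $\fx$ be a tuple of distinct points. List its positive entries first. The matrix $(L(x_i,x_k))$ then has the form $\left(\begin{smallmatrix}0&V\\-V^t&0\end{smallmatrix}\right)$. So $L[\fx]=0$ unless $\fx$ is balanced. In the balanced case $L[\fx]=(\det V)^2$, and Cauchy's formula gives
\begin{equation}\label{cauchy}
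L[\fx]=\prod_iA(x_i)^2\prod_{i<k}|x_i-x_k|^{2\sgn(x_ix_k)}.
\end{equation}
For balanced $\fp$ we have $\prod_{p\in\fp}|x-p|^{2\sgn(xp)}=\lambda^{\sgn(x)}f_\fp(x)^2$, where $\lambda=\prod_i(p_i^+/p_i^-)^2$. The powers of $\lambda$ cancel in a product over a balanced $\fx$. Therefore
\begin{equation}\label{insert}
L[\fp,\fx]=L[\fp]\,L[\fx]\prod_if_\fp(x_i)^2.
\end{equation}
For unbalanced $\fx$ both sides vanish, so \eqref{insert} holds in that case too. The same formulas hold for $L_j$.

The kernels $L_j$ and $K_j$ are bounded by $\eta(x)\eta(y)$ with $\eta=\chi_j\omega\in L^2$. Hence $Z_j=\det(1+L_j)$ is finite. Let $\mu_j$ be the process with finitely many particles whose $m$-particle component has density $L_j[\fx]/(m!\,Z_j)$. We have $(1+\varphi K_j)(1+L_j)=1+(1+\varphi)L_j$. This holds pointwise for the kernels, because $K_j+K_jL_j=L_j$ is an identity between continuous kernels on $\{|x|,|y|\ge1/j\}$. By \eqref{fred},
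\[
\E_{\mu_j}\Psi[1+\varphi]=\frac{\det(1+(1+\varphi)L_j)}{\det(1+L_j)}=\det(1+\varphi K_j)=D_{K_j}(\varphi).
\]
Replacing $\varphi$ by $t\varphi$ and comparing powers of $t$, we see that $\mu_j=\PP_{K_j}$.

By \eqref{camp}, the $m$-particle component of $K_j[\fp]\,\mu_j^\fp$ has density $L_j[\fp,\fx]/(m!\,Z_j)$. So \eqref{insert} says that, for almost every balanced $\fp$,
\[
K_j[\fp]\,\mu_j^\fp=L_j[\fp]\,\Psi[f_\fp^2]\cdot\mu_j .
\]
Integrating $\Psi[1+\varphi]$ and using Lemma \ref{series}(b), we obtain \eqref{star} for $K_j$ and $L_j$, for almost every balanced $\fp$.

\subsection{Proof of Theorem \ref{genB}}\label{pfgenB}

Let $j\to\infty$. By Lemma \ref{dom}, the correlation functions of $\mu_j$ converge to $K[\fx]$ under a common Hadamard bound. In particular the number of particles in a compact set has uniformly bounded moments of every order. So the sequence $\mu_j$ is tight, and any limit point has correlation functions $K[\fx]$. This shows that $\mu_L$ exists.

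By Lemmas \ref{dom} and \ref{series}(a), the identity \eqref{star} passes to the limit for almost every balanced $\fp$. Both sides are continuous in $\fp$, so it holds for every balanced tuple of distinct points.

By Lemma \ref{series}(b), the product $\Psi[f_\fp^2]$ converges absolutely almost surely. It is positive, because almost surely $X$ contains no point of $\fp$. Now \eqref{star} reads
\[
D_K(\fp;\varphi)=L[\fp]\;\E\big(\Psi[1+\varphi]\,\Psi[f_\fp^2]\big).
\]
We have $L[\fp]>0$ by \eqref{cauchy}, and the choice $\varphi=0$ gives $K[\fp]=L[\fp]\,\E\Psi[f_\fp^2]>0$. Thus $\frac{L[\fp]}{K[\fp]}\Psi[f_\fp^2]\cdot\mu_L$ is a probability measure, it is equivalent to $\mu_L$, and it satisfies \eqref{palm} for all $\varphi$. It is therefore $\mu_L^\fp$.

It remains to identify this measure with $\mu_{f_\fp Lf_\fp}$. The kernel $f_\fp Lf_\fp$ satisfies Condition \ref{c3} with the function $f_\fp A$. Let $K'$ and $K_j'$ be the correlation kernels of its process and of its truncations. The finite process for $f_\fp L_jf_\fp$ is proportional to $\Psi[f_\fp^2]\cdot\mu_j$ by definition, so
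\[
D_{K_j'}(\varphi)\,D_{K_j}(f_\fp^2-1)=D_{K_j}\big((1+\varphi)f_\fp^2-1\big).
\]
Letting $j\to\infty$ gives $D_{K'}(\varphi)=\E^\fp\Psi[1+\varphi]$, as required.\qed

\subsection{Proof of Theorem B}\label{pfB}

If $|z+z'|<1$, then $\cA\in L^2$. By Theorem \ref{olsh}, Theorem B is then a special case of Theorem \ref{genB}.

For the other parameters, fix $\fp$ and $\varphi$, and consider \eqref{star} for $\widetilde\cK$ and $\cL$. Both series are holomorphic on $\Omega$ by Lemmas \ref{wlem}(a) and \ref{series}(a). By \eqref{cauchy} the factor $\cL[\fp]$ is entire, since $\sigma$ enters it only through $\sigma^{2n}$. The identity holds on $(0,\frac12)^2$, hence on all of $\Omega$. For admissible parameters $\cL[\fp]>0$, and the third paragraph of \S\ref{pfgenB} applies without change.\qed

\begin{proof}[Proof of Corollary \ref{corW}]
The proof of Corollary \ref{corK}, with $B=\{|x|\ge1/j\}$, gives singularity for almost every $\fp$ with $\cK[\fp]>0$. The function $\cK[\fp]$ is real-analytic on $\R_+^n\times\R_-^k$. It is not identically zero, because by Theorem B there are, with positive probability, at least $\max(n,k)$ particles of each sign. So it is positive almost everywhere.
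\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{wlem}]
(a) The function $W_{\kappa,b}(x)$ is entire in $(\kappa,b)$. In $\widetilde\cK$ the factor $\sigma/\pi$ of \eqref{whit} is replaced by $1$ in one off-diagonal block and by $\sigma^2/\pi^2$ in the other. So $\widetilde\cK(x,y)$ is entire in $(z,z')$.

We use three classical facts \cite[Ch.~6]{Er}.
\begin{itemize}
\item One has $x^{-1/2}W_{\kappa,b}(x)=x^bE_1(x)+x^{-b}E_2(x)$, where $E_1,E_2$ are entire in $x$ and $\kappa$, and holomorphic in $b$ for $2b\notin\Z$; see also \cite[(2.5)]{PV}.
\item For $x\ge1$ one has $W_{\kappa,b}(x)=O(x^{\re\kappa}e^{-x/2})$, locally uniformly in $(\kappa,b)$.
\item One has $xW_{\kappa,b}'(x)=(x/2-\kappa)W_{\kappa,b}(x)-W_{\kappa+1,b}(x)$.
\end{itemize}
On $\Omega$ we have $|\re b|<\frac12$. So on each compact subset of $\Omega$ there are $C$ and $s<1$ such that
\[
|w(x)|+|xw'(x)|\le C|x|^{-s/2}e^{-|x|/3}\qquad\text{for }w=u,v.
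\]
Here the first fact gives the bound on $0<|x|\le1$ when $|b|\ge\frac14$, and the maximum principle in $b$ extends it to $|b|<\frac14$. In particular $u,v\in L^2$. It follows that
\begin{equation}\label{wbound}
|\widetilde\cK(x,y)|\le C'\,\frac{|xy|^{-s/2}\,e^{-(|x|+|y|)/4}}{\max(|x|,|y|)}.
\end{equation}
Indeed, if $|x-y|\ge\frac14\max(|x|,|y|)$, this is immediate from \eqref{whit}. Otherwise $x$ and $y$ have the same sign, and every $t$ between them satisfies $|t|\ge\frac34\max(|x|,|y|)$. We then write the numerator as $u(x)(v(y)-v(x))-v(x)(u(y)-u(x))$ and use the bound on the derivatives.

By \eqref{wbound}, the kernel is dominated by $\omega(x)=\sqrt{C'}\,|x|^{-(1+s)/2}e^{-|x|/4}$. The integral $\int|x|\,\omega(x)^2dx$ is finite because $s<1$.

(b) We show that for all $x,y\in\R^*$
\begin{equation}\label{unit}
\int\cK(x,t)\,\cK(y,t)\,dt=\tfrac12\big(\cK(x,y)+\cK(y,x)\big).
\end{equation}
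If $|z+z'|<1$, then $1-2\cK=(1-\cL)(1+\cL)^{-1}$ is unitary, because $\cL^*=-\cL$. This gives \eqref{unit} almost everywhere, and both sides are continuous by \eqref{wbound}. As $\cK$ is real and $J$-Hermitian, \eqref{unit} is equivalent to
\[
\int\widetilde\cK(x,t)\,\sgn(t)\,\widetilde\cK(t,y)\,dt=\tfrac12(\sgn x+\sgn y)\,\widetilde\cK(x,y).
\]
By \eqref{wbound}, both sides of this identity are holomorphic on $\Omega$. Hence \eqref{unit} holds for all admissible parameters.

Setting $x=y$ gives the formula for $\cK(x,x)$. For real $\psi\in C_c(\R^*)$, \eqref{unit} gives
\[
\|\cK^t\psi\|^2=\langle\cK^t\psi,\psi\rangle\le\|\cK^t\psi\|\,\|\psi\|,
\]
where $\cK^t$ is the transposed kernel. Therefore $\|\cK\|\le1$.
\end{proof}

\end{document}
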